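# Invariant Free Quotients of Demuškin Groups

Claude

*Autonomous unpublished manuscript*

Let $p$ be a prime number. A Demuškin group is a finitely generated pro-$p$-group $G$ such that $H^2(G,\mathbb Z/p)$ has order $p$ and the cup-product on $H^1(G,\mathbb Z/p)$ is non-degenerate. We consider only the infinite ones, i.e. the pro-$p$ Poincaré groups of dimension 2. The main examples are the pro-$p$-completions of orientable surface groups and the groups $G(k(p)|k)$ for $p$-adic fields $k\supseteq\mu_p$.

Let $I\cong\mathbb Q_p/\mathbb Z_p$ be the dualizing module, let $\chi:G\to\mathbb Z_p^\times$ be the action on $I$, and put
$$\Gamma=\chi(G),\qquad q=\#I^G,\qquad \Lambda=\mathbb Z/q\quad(\Lambda=\mathbb Z_p\text{ if }q=\infty).$$
We write $B:H^1(G,\Lambda)\to H^2(G,\Lambda)$ for the Bockstein map, with $B=0$ if $q=\infty$.

The ranks of the free quotients of $G$ are known, see [12], [15]. Wingberg [13] studied free quotients which are stable under a finite group $\Delta$ of operators. His main theorem ([13] thm. 2.4) assumes that $2<q<\infty$ and that $\Delta$ is abelian of exponent dividing $p-1$. It says that every $\Lambda$-free, $\Delta$-invariant, totally isotropic submodule $V$ of $\ker B$ equals $H^1(F,\Lambda)$ for an invariant free quotient $F$.

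In theorem 2.5 we prove this for **every $q$** and, if $p$ is odd, for **every finite group $\Delta$**, including groups of order divisible by $p$. For $p=2$ we allow every group of odd order. Freeness over $\Lambda$ is replaced by projectivity over $\Lambda[\Delta]$, which is the same condition when $p\nmid\#\Delta$. For $q=2$ one further necessary condition appears. Examples show that none of these qualifications can be omitted.

For arbitrary $V$, and for outer actions, theorem 2.2 gives a necessary and sufficient criterion. It is less explicit, since it involves the choice of a virtually free group. For $p=2$ it excludes involutions acting as $-1$ on $I$, and it is false without this exclusion.

We also prove uniqueness. If $p\nmid\#\Delta$ and $G$ has even rank, then an invariant free quotient $F$ of half that rank is determined, up to $\Delta$-automorphisms of $G$, by the $\Delta$-module $H^1(F,\mathbb Z/p)$ (theorem 3.1). In particular, the signature introduced in [13] is a complete invariant up to such automorphisms.

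The proofs reduce a Frattini embedding problem to the one with abelianized kernel. For $p$-groups over local fields, reductions of this type are due to Lur'e [8], see also [5] and Wingberg's generalization [14]. We claim no novelty for that case. The inductive use of duality follows [13] prop. 1.3. The new difficulty is that $G\rtimes\Delta$ has infinite cohomological $p$-dimension when $p$ divides $\#\Delta$, and then that proposition fails. Demuškin groups with operators of order prime to $p$ were also studied by Böckle [1]. Without operators, theorem 3.1 is analogous to results of [3] on discrete surface groups; compare also [6] §8.

# 1 Embedding Problems

Subgroups are closed, maps are continuous, $[x,y]=xyx^{-1}y^{-1}$, and $\Phi$ denotes the Frattini subgroup. We abbreviate $H^i(-,\mathbb Z/p)$ to $H^i(-)$. For the standard properties of $G$ see [7] and [9] chap. III. In particular, $G$ is torsion-free, its subgroups of infinite index are free, and $H^2(G)$ restricts to zero on every proper open subgroup.

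Let
$$1\longrightarrow G\longrightarrow\mathcal G\longrightarrow\Delta\longrightarrow1$$
be an exact sequence, not necessarily split, with $\Delta$ finite. Then $\mathcal G$ acts on $I$. For a finite $p$-primary $\mathcal G$-module $M$ we have the $\Delta$-invariant perfect pairing
$$H^2(G,M)\times\operatorname{Hom}_G(M,I)\longrightarrow H^2(G,I)=\mathbb Q_p/\mathbb Z_p,\qquad (x,f)\mapsto f_*x .$$
Since the cohomology groups of finite modules are finite, we may pass to inverse limits and allow countably based pro-$p$-modules $M$. We will assume:

$(*)$ *Every element of order $p$ of $\mathcal G$ acts trivially on $I$ and does not centralize $G$.*

This holds if $\mathcal G$ has no element of order $p$. It also holds if $p$ is odd and $\Delta\to\operatorname{Out}(G)$ is injective.

We use Scheiderer's profinite version of Brown's theorem ([11] §12, see also [2] thm. 3.2). Let $\mathcal H$ be a profinite group of finite virtual cohomological $p$-dimension, whose cohomology groups with finite $p$-primary coefficients are finite, and which contains no $(\mathbb Z/p)^2$. *Then $\mathcal H$ has finitely many conjugacy classes of subgroups of order $p$. If $N_1,\dots,N_s$ are the normalizers of representatives, then*
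$$H^n(\mathcal H,M)\longrightarrow\bigoplus_iH^n(N_i,M)$$
*is bijective for all finite $p$-primary $M$ and all $n$ beyond a bound independent of $M$.*

For such a group let $H^n_c(\mathcal H,M)$ be the cohomology of the shifted mapping cone of the restriction of cochains to the $N_i$. Thus we have an exact sequence
$$\cdots\to\bigoplus_iH^{n-1}(N_i,M)\to H^n_c(\mathcal H,M)\to H^n(\mathcal H,M)\to\bigoplus_iH^n(N_i,M)\to\cdots .$$
If $\mathcal H$ has no element of order $p$, then $H^n_c=H^n$.

**Proposition 1.1** *Assume $(*)$. Then $\mathcal G$ contains no $(\mathbb Z/p)^2$, and its subgroups $N_i$ meet $G$ trivially. There is a functorial isomorphism*
$$H^2_c(\mathcal G,M)\cong H^2(G,M)_\Delta$$
*under which the restriction to $G$ becomes the norm map. In particular, $H^2_c(\mathcal G,M)$ is dual to $\operatorname{Hom}_{\mathcal G}(M,I)$.*

**Proof:** Let $P\subseteq\mathcal G$ be a finite subgroup acting trivially on $I$. The group $GP=G\rtimes P$ acts on $D=\mathbb Z_p[[G]]$, where $G$ acts by left translation and $P$ by conjugation. By Shapiro's lemma and the definition of $I$, the group $H^j(G,D)$ is zero for $j\ne2$ and dual to $I$ for $j=2$. Hence
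$$H^n(GP,D)=H^{n-2}(P,\mathbb Z_p).\tag{1}$$

*Step 1. If $C\subseteq\mathcal G$ has order $p$, then $Z=C_G(C)$ is trivial.*

Scheiderer's theorem applies to $GC$, in which $C$ has normalizer $Z\times C$. So for large $n$ the restriction
$$H^n(GC,M)\longrightarrow H^n(Z\times C,M)\tag{2}$$
is surjective. Suppose $Z$ is open in $G$. For $M=\mathbb Z/p$, the composite of (2) with the projection onto $H^{n-2}(C,H^2(Z))\neq0$ is surjective. But it factors through $H^{n-2}(C,H^2(G))$ and is zero, because $Z\ne G$. Therefore $Z$ has infinite index and is free. It has finite rank, since $H^n(Z\times C)$ is finite.

The group $Z$ acts freely on the space of $C$-orbits in $G$: if $zg$ lies in the orbit of $g$, then $z^p=1$. The quotient map for this action has a continuous section ([10] 5.6.5). This gives a $C$-invariant, $Z$-equivariant map $G\to Z$. After a right translation it is the identity on $Z$. So $\mathbb Z_p[[Z]]$ is a direct summand of the $Z\times C$-module $D$. By (1) and (2),
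$$H^n(Z\times C,\mathbb Z_p[[Z]])=0\qquad\text{for large odd }n.$$
As $cd\,Z\le1$, this group contains
$$H^1(Z,H^{n-1}(C,\mathbb Z_p[[Z]]))=H^1(Z,\mathbb F_p[[Z]]),$$
which maps onto $H^1(Z)$. Thus $Z=1$. An element of $G$ normalizing $C$ centralizes it, so the normalizer of $C$ meets $G$ trivially.

*Step 2. If $G\subseteq\mathcal H\subseteq\mathcal G$ and $\mathcal H$ contains no $(\mathbb Z/p)^2$, then $H^n_c(\mathcal H,-)=0$ for $n\geq3$.*

This is true for large $n$. By step 1, the module $M^\sharp=\mathbb Z[\mathcal H/G]\otimes M$ is induced over each $N_i$. Hence
$$H^n_c(\mathcal H,M^\sharp)=H^n(\mathcal H,M^\sharp)=H^n(G,M)\qquad\text{for }n\ge2.\tag{3}$$
The assertion follows by descending induction from the surjection $M^\sharp\to M$.

*Step 3. There is no subgroup $P\cong(\mathbb Z/p)^2$.*

Otherwise take a generator of $H^2(GP,D)=\mathbb Z_p$, restrict it to $P$, and apply the augmentation $D\to\mathbb Z_p$. We get an element
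$$e\in H^2(P,\mathbb Z_p)=\operatorname{Hom}(P,\mathbb Q_p/\mathbb Z_p),$$
which must vanish on some subgroup $C$ of order $p$. By (1), the restriction $e|_C$ generates the image of
$$H^2(GC,D)\longrightarrow H^2(C,D)\longrightarrow H^2(C,\mathbb Z_p)\neq0 .$$
The first map is surjective by steps 1 and 2. The second is surjective because the augmentation splits over $C$. This is a contradiction.

*Step 4.* By steps 2 and 3, the functor $H^2_c(\mathcal G,-)$ is right exact. The module $M$ is the module of coinvariants of $M^\sharp=\mathbb Z[\Delta]\otimes M$ under right multiplication by $\Delta$ on the first factor. Under (3) this action corresponds to the usual one on $H^2(G,M)$, and $M^\sharp\to M$ induces the corestriction. This gives the isomorphism, and $res\circ cor$ is the norm. □

The next lemma is close to a classical theorem of Hobby [4].

**Lemma 1.2** *Let $Q$ be a pro-$p$-group and let $Z\subseteq P\subseteq\Phi(Q)$ be normal subgroups such that $Z$ is finite cyclic and $P^p[P,Q]\subseteq Z$. Then $P$ is abelian.*

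**Proof:** For $x\in P$ the map $c_x(g)=[g,x]$ is a crossed homomorphism $Q\to Z$. If its values are killed by $p$, then they are central in $Q$. In that case $c_x$ is a homomorphism vanishing on $\Phi(Q)$, and $x$ is central in $P$. So we may assume that $\#Z>p$.

Being in $\Phi(Q)$, the element $x$ acts on $Z$ by an exponent $u\equiv1\bmod p^2$. Hence, for a $p$-adic unit $\varepsilon$,
$$(zx)^p=z^{1+u+\cdots+u^{p-1}}x^p=z^{p\varepsilon}x^p\qquad\text{for all }z\in Z.$$
If $x^p\in Z^p$, then some $x'\in Zx$ satisfies $x'^p=1$. The same holds for its conjugates $c_{x'}(g)x'$. So $c_{x'}(g)^p=1$, and $x'$ is central in $P$. In particular $x$ centralizes $Z$. If $x^p\notin Z^p$, then $x^p$ generates $Z$, and again $x$ centralizes $Z$.

Thus $Z$ is central in $P$, and so is every $x$ with $x^p\in Z^p$. From $[x,y]^p=[x^p,y]=1$ we get $[P,P]\subseteq Z^p$. Therefore $x\mapsto x^p$ is a homomorphism $P\to Z/Z^p$ with central kernel and cyclic image, and $P$ is abelian. □

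Assume $(*)$. Let $E$ be a profinite group with a normal pro-$p$-subgroup $K$, and let $\varphi:\mathcal G\to E/K$ be a homomorphism. A *local lifting* of $\varphi$ is a family $t$ of homomorphisms $t_i:N_i\to E$ lifting $\varphi|_{N_i}$.

Choose a continuous map $u:\mathcal G\to E/[K,K]$ lifting $\varphi$. The cochains $u(g)u(h)u(gh)^{-1}$ on $\mathcal G$ and $u(g)t_i(g)^{-1}$ on $N_i$ define a class
$$o(\varphi,t)\in H^2_c(\mathcal G,K^{ab}).$$
It vanishes if and only if $\varphi$ lifts to a homomorphism into $E/[K,K]$ whose restriction to each $N_i$ is $K$-conjugate to $t_i\bmod[K,K]$. Its image in $H^2_c(\mathcal G,K/K')$ has the same meaning for every normal subgroup $K'$ of $E$ between $[K,K]$ and $K$.

**Theorem 1.3** *Assume $(*)$. Let $E$ be a profinite group with a finitely generated open normal pro-$p$-subgroup $Q$, and let $K\subseteq\Phi(Q)$ be normal in $E$. A surjection $\varphi:\mathcal G\to E/K$ lifts to a surjection $\mathcal G\to E$ if and only if it has a local lifting $t$ with $o(\varphi,t)=0$.*

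**Proof:** The condition is clearly necessary. Since $K\subseteq\Phi(Q)\subseteq\Phi(E)$, all lifts of $\varphi$ occurring below are surjective. Put $K_0=K$ and $K_{j+1}=K_j^p[K_j,Q]$. These subgroups are normal in $E$ and have trivial intersection.

Suppose $\varphi_j:\mathcal G\to E/K_j$ lifts $\varphi$ and has a local lifting $t$ with $o(\varphi_j,t)=0$. After conjugating the $t_i$ by elements of $K_j$, we find a lift $\mathcal G\to E/[K_j,K_j]$ which agrees with them on the $N_i$. Let $\varphi_{j+1}$ be its reduction modulo $K_{j+1}$. Then $o(\varphi_{j+1},t)$ lies in the kernel of
$$H^2_c(\mathcal G,K_{j+1}^{ab})\longrightarrow H^2_c(\mathcal G,K_{j+1}/[K_j,K_j]).$$

We show that this map is bijective. By proposition 1.1 it suffices to show that every $f\in\operatorname{Hom}_{\mathcal G}(K_{j+1}^{ab},I)$ vanishes on $[K_j,K_j]$. The kernel $L\subseteq K_{j+1}$ of $f$ is normal in $E$, because $\varphi_{j+1}$ is surjective, and $K_{j+1}/L$ is finite cyclic. Lemma 1.2, applied to
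$$K_{j+1}/L\subseteq K_j/L\subseteq\Phi(Q/L),$$
shows that $K_j/L$ is abelian, as required.

Hence $o(\varphi_{j+1},t)=0$, and the induction continues. The limit of the $\varphi_j$ is the desired lift. □

# 2 Free Quotients

A quotient $G/R$ is called *invariant* if $R$ is normal in $\mathcal G$. If $\mathcal G=G\rtimes\Delta$, this means that $R$ is stable under $\Delta$. For a pro-$p$-group $F$ put $F^1=F$ and $F^{i+1}=(F^i)^q[F^i,F]$, where the powers are omitted if $q=\infty$.

**Lemma 2.1** *Let $q\ne2$, let $F$ be a free pro-$p$-group of finite rank, and let $\varphi:G\to F/F^2$ be a surjection. Put $V=\varphi^*H^1(F/F^2,\Lambda)$.*

(i) *Every $f\in\operatorname{Hom}_G((F^2)^{ab},I)$ vanishes on $F^3$.*

(ii) *$\varphi$ lifts to $F/F^3$ if and only if $V$ is totally isotropic and $B(V)=0$.*

**Proof:** (i) The values of $f$ lie in $\mu=I^{\ker\varphi}$. The group $F$ acts on $\mu$ through $F/F^2$, and $f$ is $F$-equivariant. It is enough to show that the values lie in $I^G$, and this is clear if $\mu=I^G$.

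Otherwise $q$ is finite, $\Gamma=1+q\mathbb Z_p$, and $F$ has non-trivial cyclic image in $\operatorname{Aut}(\mu)$. Choose a basis $x_1,\dots,x_r$ of $F$ such that each $x_i$ generates this image, and let $x_i$ act as $u_i\in1+q\mathbb Z_p$. Then $f(x_i^q)$ is fixed by $x_i$, so it lies in $I^G$. Moreover
$$(1+u_i+\cdots+u_i^{q-1})\,f([x_i,x_j])=f([x_i^q,x_j])=(1-u_j)f(x_i^q)=0 .$$
Since $q\neq2$, the first factor is $q$ times a unit. Hence $f([x_i,x_j])\in I^G$ as well. The elements $x_i^q$ and $[x_i,x_j]$ generate $F^2$ as a normal subgroup, which proves (i).

(ii) Let $(x_i)$ be a basis of $F$ and $(v_i)$ the dual basis of $V$. The $\Lambda$-module $F^2/F^3$ is free on the $[x_i,x_j]$, $i<j$, together with the $x_i^q$ if $q$ is finite. Up to sign, the corresponding components of the obstruction in $H^2(G,F^2/F^3)$ are $v_i\cup v_j$ and $B(v_i)$, see [9] (3.9.13), (3.9.14). Finally, $v_i\cup v_i$ equals $\binom q2B(v_i)$ for finite $q$ and is zero for $q=\infty$. □

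**Theorem 2.2** *Assume $(*)$ and $q\neq2$. A submodule $V$ of $H^1(G,\Lambda)$ comes from an invariant free quotient of $G$ if and only if there exist an extension*
$$1\longrightarrow F\longrightarrow\mathcal F\longrightarrow\Delta\longrightarrow1,$$
*with $F$ a free pro-$p$-group of finite rank, and a surjection $\psi:\mathcal G\to\mathcal F/F^3$ over $\Delta$, such that*

(a) *$\psi^*H^1(F/F^2,\Lambda)=V$,*

(b) *the restriction of $\psi$ to every finite subgroup lifts to $\mathcal F$.*

*In this case $\psi\bmod F^2$ lifts to a surjection $\mathcal G\to\mathcal F$. For $q=2$ the same holds with $[F^2,F^2]$ in place of $F^3$.*

**Proof:** For necessity take $\mathcal F=\mathcal G/R$. Conversely, let $\varphi=\psi\bmod F^2$, and let $t_i:N_i\to\mathcal F$ lift $\psi|_{N_i}$. If $q=2$, then $o(\varphi,t)=0$ by definition. If $q\ne2$, then $o(\varphi,t)$ is in the kernel of
$$H^2_c(\mathcal G,(F^2)^{ab})\longrightarrow H^2_c(\mathcal G,F^2/F^3).\tag{4}$$
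This map is bijective by proposition 1.1 and lemma 2.1(i). Now theorem 1.3, with $Q=F$ and $K=F^2$, gives a surjection $\mathcal G\to\mathcal F$ over $\Delta$. It maps $G$ onto $F$, and $H^1(F,\Lambda)=V$. □

If $\mathcal G$ has no element of order $p$, then $(*)$ and (b) are automatic. This is the case for $\mathcal G=G(k(p)|k_0)$, where $k|k_0$ is any finite Galois extension of $p$-adic fields with $\mu_p\subseteq k$.

From now on $\Delta$ acts on $G$ and $\mathcal G=G\rtimes\Delta$.

**Proposition 2.3** *Let $p\nmid\#\Delta$, let $\varphi:G\to\bar G$ be an invariant quotient, and put $\mu=I^{\ker\varphi}$. Then $\varphi$ factors through an invariant free quotient of the same rank as $\bar G$ if and only if*
$$\varphi^*:H^2(\bar G,\mu)\longrightarrow H^2(G,I)$$
*is zero.*

**Proof:** The condition is necessary, since $H^2(F,\mu)=0$ for free $F$. Conversely, let $\bar G=F/K$ be a minimal presentation, so that $K\subseteq\Phi(F)$. The action of $\Delta$ lifts to $F$ by [13] lemma 1.2. We apply theorem 1.3 to $E=F\rtimes\Delta$.

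The obstruction in $H^2(\mathcal G,K^{ab})$ is detected by its restriction $o$ to $G$. By duality, $o$ is detected by the classes $f_*o$ with
$$f\in\operatorname{Hom}_G(K^{ab},I)=\operatorname{Hom}_{\bar G}(K^{ab},\mu).$$
These classes come from $H^2(\bar G,\mu)$, and therefore vanish. □

**Lemma 2.4** *Let $F$ be a free quotient of $G$, and let $\theta:F\to\mathbb Z_p^\times$ be a character with $\chi\equiv\theta\bmod p^k$, $k\ge1$. Define $\eta\in H^1(G)$ by $\chi\theta^{-1}\equiv1+p^k\eta\bmod p^{k+1}$. Then $\eta\cup H^1(F)=0$.*

**Proof:** Every $v\in H^1(F)$ lifts to a cocycle $c$ of $F$ with values in $\mathbb Z/p^{k+1}(\theta)$. Regard $c$ as a cochain of $G$ with values in $\mathbb Z/p^{k+1}(\chi)\cong{}_{p^{k+1}}I$. Its coboundary is
$$(g,h)\mapsto(\chi(g)-\theta(g))c(h)=p^k\eta(g)v(h).$$
So $\eta\cup v$ is in the kernel of $H^2(G,{}_pI)\to H^2(G,{}_{p^{k+1}}I)$. This map is injective by duality. □

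If $q=2$, let $\omega\in H^1(\Gamma)\subseteq H^1(G)$ be the non-zero class defined by $\chi\equiv(-1)^\omega\bmod4$. We can now prove the main result.

**Theorem 2.5** *Let $G$ be an infinite Demuškin pro-$p$-group and let $\Delta$ be a finite group acting on $G$, of odd order if $p=2$. Let $V$ be a projective $\Lambda[\Delta]$-submodule of $H^1(G,\Lambda)$ which is a direct summand as a $\Lambda$-module (this is automatic for finite $q$). Then the following are equivalent:*

(a) *$V=H^1(F,\Lambda)$ for a $\Delta$-invariant free quotient $F$ of $G$.*

(b) *$V=H^1(F,\Lambda)$ for a free quotient $F$ of $G$.*

(c) *$V$ is totally isotropic, $B(V)=0$, and, if $q=2$ and $\omega\in V$, then $V$ is orthogonal to $H^1(\Gamma)$.*

**Proof:** The implication (a)⇒(b) is trivial. Assume (b). The first two conditions of (c) hold because $H^2(F,\Lambda)=0$. Let $q=2$ and $\omega\in V$. If $\Gamma$ is procyclic, then $\omega$ spans $H^1(\Gamma)$ and there is nothing more to prove. Otherwise $\Gamma=\{\pm1\}\times(1+2^k\mathbb Z_2)$ with $k\ge2$. We apply lemma 2.4 to $\theta=(-1)^\omega$. As $\omega$ and $\eta$ span $H^1(\Gamma)$, we obtain (c).

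Now assume (c) and $V\ne0$. The module $A=\operatorname{Hom}_\Lambda(V,\Lambda)$ is projective over $\Lambda[\Delta]$, and evaluation is an equivariant surjection $\varphi:G\to A$.

*The case $q\ne2$.* An element of order $p$ of $\mathcal G$ has image of order $p$ in $\Delta$, so it acts non-trivially on the projective module $V$. Such elements exist only for odd $p$, and then they act trivially on $I$. Hence $(*)$ holds.

We construct a free pro-$p$-group $F$ with $\Delta$-action and $F/F^2\cong A$. Write $A$ as the image of an idempotent endomorphism $\epsilon$ of $\Lambda[\Delta]^m=F_0/F_0^2$, where $F_0$ is free on the $\Delta$-set $\Delta\times\{1,\dots,m\}$. Lift $\epsilon$ to a $\Delta$-endomorphism $\tilde\epsilon$ of $F_0$. In the profinite monoid of endomorphisms of $F_0$, the powers $\tilde\epsilon^{\,n!}$ converge to an idempotent lifting $\epsilon$. Its image $F$ is an invariant retract of $F_0$ and has the required property.

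Put $\mathcal F=F\rtimes\Delta$ and extend $\varphi$ to $\mathcal G\to A\rtimes\Delta=\mathcal F/F^2$. By proposition 1.1 each $N_i$ embeds into $\Delta$, so $H^1(N_i,A)=0$. Therefore $\varphi|_{N_i}$ is conjugate to the projection $N_i\to\Delta\subseteq A\rtimes\Delta$, and it lifts to $\mathcal F$. This gives a local lifting $t$.

Next, $F^2/F^3$ is projective over $\Lambda[\Delta]$. This is clear for $p=2$. For odd $p$ use the equivariant exact sequence
$$0\longrightarrow{\textstyle\bigwedge^2}A\xrightarrow{\ [\,,\,]\ }F^2/F^3\longrightarrow qF^{ab}/q^2F^{ab}\longrightarrow0 .$$
The last term is isomorphic to $A$, or absent if $q=\infty$. The first is a direct summand of the projective module $A\otimes_\Lambda A$.

It follows that
$$X=H^2(G,F^2/F^3)=H^2(G,\Lambda)\otimes_\Lambda F^2/F^3$$
is projective too, so the norm $X_\Delta\to X$ is injective. By proposition 1.1, the restriction
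$$H^2_c(\mathcal G,F^2/F^3)\longrightarrow H^2(G,F^2/F^3)$$
is injective. The image of $o(\varphi,t)$ in the right-hand group is zero by lemma 2.1(ii). Since (4) is bijective, $o(\varphi,t)=0$. Theorem 1.3 lifts $\varphi$ to a surjection $\mathcal G\to\mathcal F$, which proves (a).

*The case $q=2$.* We check the condition of proposition 2.3 for $\bar G=A$. If $\omega\notin V$, then $\omega$ is non-trivial on $\ker\varphi$, so $\mu=\mathbb Z/2$. The group $H^2(A)$ is spanned by cup-products of elements of $V$, and these vanish on $G$.

Let $\omega\in V$. Then $V'=V+H^1(\Gamma)$ is totally isotropic. Indeed, $H^1(\Gamma)$ is spanned by $\omega$ and possibly one further class $\eta$, and $\eta\cup\eta=0$ because $\eta$ lifts to $H^1(\Gamma,\mathbb Z_2)$. Write $V'=H^1(\Gamma)\oplus W$ and put $\tilde A=\Gamma\times\operatorname{Hom}(W,\mathbb Z/2)$. This is a quotient of $G$ with $H^1(\tilde A)=V'$, and both $\varphi$ and $\chi$ factor through it.

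Some element of the abelian group $\tilde A$ acts on $I$ as a unit $u\equiv-1\bmod4$. Hence $u-1$, and therefore $2$, annihilates $H^2(\tilde A,I)$. So $H^2(\tilde A)\to H^2(\tilde A,I)$ is surjective. As $\tilde A$ is a product of groups $\mathbb Z/2$ and $\mathbb Z_2$, the group $H^2(\tilde A)$ is spanned by cup-products of elements of $V'$. Consequently $H^2(\tilde A,I)\to H^2(G,I)$ is zero, and so is $H^2(A,\mu)\to H^2(G,I)$. □

The following examples show that the qualifications in these theorems are needed. Cup-products and Bockstein maps are read off from the relation as in lemma 2.1(ii).

**Example 2.6** (*The condition for $q=2$.*) Let
$$G=\langle x_1,x_2,x_3,x_4\mid x_1^2[x_1,x_2]\,x_3^4[x_3,x_4]\rangle,$$
and let $v_1,\dots,v_4$ be the dual basis of $H^1(G)$. The character $\chi$ takes the values $1,3,1,5$ on the generators, cf. [7]. Thus $\omega=v_2$ and $H^1(\Gamma)=\langle v_2,v_4\rangle$. The space $V=\langle v_2,v_3\rangle$ is totally isotropic and lies in $\ker B$. But $v_3\cup v_4\ne0$, so $V$ comes from no free quotient.

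**Example 2.7** (*Projectivity.*) Let $p$ be odd, and let $G$ have generators $x_i,y_i$, $i\in\mathbb Z/p$, and the relation
$$\prod_{i=0}^{p-1}x_i^p[x_i,y_i]=1 .$$
Here $q=p$, and $\Delta=\mathbb Z/p$ acts by shifting the indices. Define $v\in H^1(G)$ by $v(x_i)=1$ and $v(y_i)=0$. The line $V=\langle v\rangle$ is invariant and isotropic, and $B(v)=0$. An invariant quotient $\mathbb Z_p$ has trivial $\Delta$-action. It sends all $x_i$ to one element $a$ with $p^2a=0$, so $a=0$. Hence $V$ comes from no invariant free quotient.

However, $v$ lifts to an invariant homomorphism $G\to\mathbb Z/p^2=F/F^3$, where $F=\mathbb Z_p$. So condition (b) of theorem 2.2 cannot be omitted, and [13] prop. 1.3 does not extend to $\#\Delta=p$.

**Example 2.8** (*Even order for $p=2$.*) Let
$$G=\langle x,y,x',y'\mid x^4[x,y]=x'^4[x',y']\rangle,$$
so that $q=4$. Let $\Delta=\langle\sigma\rangle$ exchange $x,y$ with $x',y'$. Then $\sigma$ acts as $-1$ on $I$. Let $v\in H^1(G,\mathbb Z/4)$ take the values $2,1,2,0$ on $x,y,x',y'$. Then $B(v)=0$ and $v\cup\sigma v=\pm(2+2)=0$. So the free $\Lambda[\Delta]$-module $V=\Lambda[\Delta]v$ satisfies condition (c) of theorem 2.5.

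An invariant free quotient $F$ with $H^1(F,\Lambda)=V$ would have a basis $e,\sigma e$. Then $F\rtimes\Delta$ is the free pro-2-product of $\langle e\rangle$ and $\Delta$, and $\sigma$ fixes no non-trivial element of $F$ ([10] 9.1.12). Thus $x^4[x,y]$ becomes trivial in $F$, and $x$ becomes trivial in $F^{ab}$. This contradicts $v(x)=2$.

Here theorem 2.2 fails as well. With $F$ free on $e,\sigma e$, the assignment $x\mapsto e^2(\sigma e)^2$, $y\mapsto e$ defines an equivariant surjection $G\to F/F^3$ satisfying (a). Condition (b) holds because all subgroups of order 2 of $\mathcal G$ are conjugate to $\Delta$. To see this, note that $H^1(G)$ is $\mathbb F_2[\Delta]$-free, so $\dim H^n(\mathcal G)\le2$ for large $n$. In Scheiderer's theorem the normalizer of $\Delta$ already contributes at least 2, since $C_G(\sigma)\ne1$.

# 3 Uniqueness

In this section $p\nmid\#\Delta$ and $G$ has even rank $2r$. The rank is automatically even if $q\neq2$. A free quotient has rank at most $r$, since its $H^1$ is totally isotropic.

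**Theorem 3.1** *Let $F_1=G/R_1$ and $F_2=G/R_2$ be invariant free quotients of rank $r$. There is an automorphism of $G$ which commutes with $\Delta$ and maps $R_1$ onto $R_2$ if and only if $H^1(F_1)$ and $H^1(F_2)$ are isomorphic $\Delta$-modules.*

**Proof:** Only the sufficiency needs a proof.

*Step 1. The character $\chi$ factors through $F_i$.* (For $2<q<\infty$ this is [13] prop. 2.3.) Otherwise $p^k=\#I^{R_i}$ is finite. Lift $\chi\bmod p^k$ to a character $\theta$ of the free group $F_i$. The class $\eta$ of lemma 2.4 is non-trivial on $R_i$ and orthogonal to $H^1(F_i)$. But $H^1(F_i)$ is its own orthogonal complement, a contradiction.

*Step 2.* Write $H^1(F_i)=H^1(\Gamma)\oplus W_i$ as $\Delta$-modules. By semisimplicity $W_1\cong W_2$. So both $F_i$ map equivariantly onto $\Gamma\times\operatorname{Hom}(W_1,\mathbb Z/p)$, with kernels contained in $\Phi(F_i)$. Since $cd_p(F_1\rtimes\Delta)\le1$, there is a homomorphism $F_1\rtimes\Delta\to F_2\rtimes\Delta$ compatible with these maps. By the Schur–Zassenhaus theorem we may take it to be the identity on $\Delta$. It is surjective, hence bijective, as the ranks agree.

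We therefore have two equivariant surjections $\pi_1,\pi_2:G\to F$ onto one free group, with kernels $R_1,R_2$. Moreover, $I$ is an $F\rtimes\Delta$-module whose pull-back along either $\pi_i$ is the given $\mathcal G$-module.

*Step 3.* Put $L=F^{ab}$, $T=\varprojlim{}_{p^k}I$ and $\bar T=T\otimes\Lambda$. Duality gives
$$H^2(G,T)=\mathbb Z_p,\qquad H^2(G,T\otimes T)=H^2(G,\bar T\otimes T)=\bar T.$$
Since $H^2(G,T)$ is torsion-free, $H^1(G,T)\to H^1(G,T/p)$ is surjective. By the non-degeneracy of the cup-product modulo $p$, the map
$$H^1(G,T)\to\operatorname{Hom}(H^1(F,\mathbb Z_p),\mathbb Z_p)=L,\qquad c\mapsto(v\mapsto\pi_i^*v\cup c),$$
is surjective. Choose an equivariant section $c_i:L\to H^1(G,T)$. Then
$$\pi_i^*v\cup c_i(l)=v(l)\qquad\text{for } v\in H^1(F,\mathbb Z_p),\ l\in L.\tag{5}$$

*Claim*: The sections can be chosen so that the forms $b_i(l,l')=c_i(l)\cup c_i(l')\in\bar T$ coincide.

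First we show that $b_1-b_2$ is alternating. If $p$ is odd or $q=\infty$, this follows from skew-symmetry. Otherwise write $\chi\equiv1+q\kappa\bmod q^2$ with $\kappa\in H^1(F,\Lambda)$, and fix a basis of $T$. The reduction $\bar c$ modulo $q$ of a class $c\in H^1(G,T)$ satisfies $B(\bar c)=-\pi_i^*\kappa\cup\bar c$, by the cocycle identity for $c$. Since $\bar c\cup\bar c=\binom q2B(\bar c)$, formula (5) shows that $b_i(l,l)$ is independent of $i$.

Hence
$$b_1(l,l')-b_2(l,l')=\beta(l,l')-\beta(l',l)$$
for a bilinear form $\beta:L\times L\to\bar T$. By averaging we may take $\beta$ equivariant. The map $H^1(F,T)\to H^1(F,\bar T)=\operatorname{Hom}(L,\bar T)$ is surjective, so $l\mapsto\beta(l,-)$ lifts to an equivariant map $a:L\to H^1(F,T)$. Replace $c_2$ by $c_2+\pi_2^*a$. All cup-products of classes from $F$ vanish. Therefore (5) is preserved, and by (5) the form $b_2(l,l')$ increases by $\beta(l,l')-\beta(l',l)$. This proves the claim.

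*Step 4.* Let $M=\operatorname{Hom}(L,T)$ and $\bar G=M\rtimes F$. The map $c_i$ is an element of $H^1(G,M)^\Delta=H^1(\mathcal G,M)$. A representing cocycle which vanishes on $\Delta$ defines, together with $\pi_i$, an equivariant homomorphism $\varphi_i:G\to\bar G$. Let $u(l)\in H^1(\bar G,T)$ be the class of the cocycle $(m,x)\mapsto m(l)$. Then $\varphi_i^*u(l)=c_i(l)$.

The space $H^1(\bar G)$ has dimension $2r$ and is spanned by $H^1(F)$ and the reductions of the $u(l)$. By (5) and the isotropy of $H^1(F)$, the map $\varphi_i^*:H^1(\bar G)\to H^1(G)$ is injective, hence bijective. So $\varphi_i$ is surjective and its kernel lies in $\Phi(G)$.

Since $F$ is free, we have the exact sequence
$$0\longrightarrow H^1(F,\operatorname{Hom}(M,I))\longrightarrow H^2(\bar G,I)\longrightarrow\operatorname{Hom}_F({\textstyle\bigwedge^2}M,I).$$
Here $\operatorname{Hom}(M,I)=L\otimes\mathbb Q_p/\mathbb Z_p$ has trivial $F$-action, and $\bigwedge^2M$ is a sum of copies of $T\otimes T$. It follows that $H^2(\bar G,I)$ is generated by the classes
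$$v\cup u(l)\qquad\text{and}\qquad h_*(u(l)\cup u(l')),$$
where $v\in H^1(F,\mathbb Z_p)\otimes\mathbb Q_p/\mathbb Z_p$ and $h\in\operatorname{Hom}_F(T\otimes T,I)$. By (5) and the claim,
$$\varphi_1^*=\varphi_2^*:H^2(\bar G,I)\longrightarrow H^2(G,I).$$

*Step 5.* Put $K=\ker\varphi_2$, and let $e\in H^2(\bar G,K^{ab})$ be the class of the extension $G/[K,K]$. Then $\varphi_2^*e=0$. For every $f\in\operatorname{Hom}_{\bar G}(K^{ab},I)$ we get
$$f_*\varphi_1^*e=\varphi_1^*f_*e=\varphi_2^*f_*e=0 .$$
So $\varphi_1^*e=0$ by duality. As $p\nmid\#\Delta$, the obstruction for $\varphi_1:\mathcal G\to\bar G\rtimes\Delta=\mathcal G/K$ vanishes as well.

Theorem 1.3, with $E=\mathcal G$ and $Q=G$, gives a surjection $\alpha:\mathcal G\to\mathcal G$ with $\varphi_2\alpha=\varphi_1$. It is an automorphism, because $\mathcal G$ is finitely generated. By the Schur–Zassenhaus theorem in $K\rtimes\Delta$, we may conjugate by an element of $K$ so that $\alpha$ is the identity on $\Delta$. Then $\alpha|_G$ commutes with $\Delta$, and $\pi_2\alpha=\pi_1$ gives $\alpha(R_1)=R_2$. □

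Finally we return to the involutions considered in [13]. There an invariant free quotient $F$ of maximal rank is said to have signature $(u^+,u^-)$ if the eigenspaces $(F^{ab})^+$ and $(F^{ab})^-$ have ranks $u^++1$ and $u^-$.

**Corollary 3.2** *Let $p$ be odd, let $G$ have rank $n+2$ and finite invariant $q$, and let $\Delta$ of order 2 act on $G$, non-trivially on $H^2(G)$. Then the $\Delta$-automorphisms of $G$ have exactly $n/2+1$ orbits on the set of invariant free quotients of rank $n/2+1$. The orbits are distinguished by the signature.*

**Proof:** The signature determines the $\Delta$-module $H^1(F)$, and hence the orbit by theorem 3.1. Step 1 above shows that $u^+\ge0$. All pairs $u^\pm\ge0$ with $u^++u^-=n/2$ occur by [13] cor. 2.5. □
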